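\documentclass[12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,enumerate}
\usepackage[a4paper,vmargin={3cm,3cm},hmargin={2.5cm,2.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gum}{\mathsf{Gu}}
\newcommand{\tod}{\overset{d}\longrightarrow}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

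\begin{document}
\title{\bf A short proof of the limit laws for the connectivity threshold
and largest nearest-neighbour link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place $n$ independent uniform points in a compact connected region of $\R^d$,
$d\ge2$, whose boundary is $C^2$ or, if $d=2$, a convex polygon. Penrose and
Yang found the distribution, up to an error $O(1/\log n)$, of the radius at
which the geometric graph on these points becomes $k$-connected. They also
showed that this radius equals the largest $k$-nearest-neighbour link with high
probability. We give a short self-contained proof of their theorem, and of its
companion for non-uniform densities. One volume inequality for pairs of points
controls both the Poisson approximation and all separating sets of diameter
comparable to or smaller than the radius. The intermediate value theorem on a
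few concentric spheres deals with the other separating sets. There is no
Peierls argument, no enumeration of cluster shapes and no squeezing argument.
The proof also covers non-convex polygons, and gives a rate for the probability
that the two thresholds differ.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview and motivation}

Fix integers $d\ge2$ and $k\ge1$. For finite $\cX\subset\R^d$ and $r>0$, the
\emph{geometric graph} $G(\cX,r)$ joins two points of $\cX$ when their distance
is at most $r$. Call a graph \emph{$k$-connected} if no deletion of fewer than
$k$ vertices leaves a disconnected graph, and define the \emph{$k$-connectivity
threshold}
\[
 M_k(\cX):=\inf\{r>0: G(\cX,r)\text{ is $k$-connected}\}.
\]
Let $\nu$ be a probability measure with density $f$ and compact support
$A\subset\R^d$. We write $\cX_n$ for a sample of $n$ independent points with law
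$\nu$, and $\cP_n$ for a Poisson process with intensity measure $n\nu$. In the
latter case $n\ge1$ may be any real number.

Penrose and Yang \cite{PY} determined the fluctuations of $M_k(\cX_n)$ and
$M_k(\cP_n)$ when $A$ is smoothly bounded or a convex polygon. For most pairs
$(d,k)$ the answer is dictated by points close to $\partial A$, and much of
their proof is spent on the geometry of clusters near a curved boundary. The
purpose of this paper is to prove the same results with very little geometry.

\subsection{The largest $k$-nearest-neighbour link}

A vertex is \emph{$k$-isolated} if its degree is less than $k$. When $\cX$ has
more than $k$ points, its \emph{largest $k$-nearest-neighbour link} $L_k(\cX)$
is the least $r$ for which $G(\cX,r)$ has no $k$-isolated vertex. Deleting the
neighbours of a $k$-isolated vertex shows that $L_k(\cX)\le M_k(\cX)$. For
smaller sets put $L_k(\cX):=0$.

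The link $L_k$ is a maximum of locally determined quantities, so it can be
studied by Poisson approximation. The harder task is to show that $k$-isolated
vertices are the last obstruction to $k$-connectivity.

\subsection{Literature review}

Dette and Henze \cite{DH} studied the limit law of $L_1$ in the cube. The plan of
treating $L_k$ first and then comparing it with $M_k$ is due to Penrose
\cite{Pen97,Pen99a,Pen03}, who carried it out for the cube and the torus. We
keep to this plan. Limit laws for uniform samples in some other regions appear
in \cite{DXMZ,DWM}, and the methods of \cite{PY} are extended to component counts
in \cite{PY2}.

The proof in \cite{PY} (we refer to the arXiv version) sorts separating sets into
three classes by diameter. Very small sets are detected by a nearly empty region
attached to two of their points. Medium sets are approximated by unions of small
cubes, which requires a lower bound for the volume of the neighbourhood of an
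arbitrary compact set near $\partial A$. Large sets are handled by the
Peierls-type estimates of \cite{Pen99b,PYH}. The equality $L_k=M_k$ then takes a
further squeezing argument from \cite{Pen97}. The Poisson approximation bound is
quoted from \cite{Pen03}, and the mean number of $k$-isolated vertices from
Higgs, Penrose and Yang \cite{HPY}.

Several of our steps have precedents. The region in Lemma \ref{l:lens} is a
symmetric enlargement of the region used for very small sets in \cite{PY}. Two
empty half-balls at extreme vertices, together with an extra piece, were used on
the two-dimensional torus by D\'iaz, Mitsche and P\'erez-Gim\'enez \cite{DMP}.
Hu \cite{Hu}, working on the sphere, places the half-balls at the ends of a
diameter, as we do. Those two papers have no boundary, take the extra piece from
further vertices, and treat very small sets separately. In \cite{DMP} two long
components are excluded by finding an empty region in each of several parallel
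strips, and our concentric spheres play a similar role. Using one good event for
a whole range of radii is familiar from hitting-time theorems such as that of
\cite{BBKMW}. Section \ref{s:poisson} is a generating-function form of the local
Chen--Stein method \cite{AGG}. In Section \ref{s:unif} we reduce the mean to a
one-dimensional integral as in \cite{HPY}.

\subsection{Main results}

Throughout, $f$ is continuous and strictly positive on the compact set $A$, and
one of the following holds.
\begin{itemize}
\item $A$ has \emph{$C^2$ boundary}: near each boundary point it agrees, after a
rigid motion, with the closed epigraph of a $C^2$ function.
\item $d=2$ and $A$ is a \emph{polygon}, that is, the region bounded by a simple
closed polygonal curve.
\end{itemize}
In statements involving $M_k$, and only in those, $A$ is also assumed connected.

Let $\theta_d$ be the volume of the unit ball of $\R^d$, and let $|A|$ and
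$|\partial A|$ be the volume and surface area of $A$. Set $f_0:=\min_Af$,
$f_1:=\min_{\partial A}f$, and
\[
 \sigma_A:=\frac{|\partial A|}{|A|^{1-1/d}},\qquad
 \gamma:=k-2+\frac1d,\qquad
 c_{d,k}:=\frac{\theta_d^{1-1/d}(2-2/d)^{\gamma}}{2^{k-1}(k-1)!\,\theta_{d-1}},
 \qquad \ell_n:=\frac{\log\log n}{\log n}.
\]
From now on $\cX$ stands for either $\cX_n$ or $\cP_n$. We put $L:=L_k(\cX)$ and
$M:=M_k(\cX)$, and $T$ stands for either $L$ or $M$. Thus each assertion about
$T$ covers four random variables.

\begin{theorem}[Uniform case]\label{t:unif}
Suppose $f=f_0=1/|A|$ on $A$. Fix $\beta\in\R$ and let
\[
 a_n:=\begin{cases}
 \log n+\beta&\text{if }(d,k)=(2,1),\\
 (2-2/d)\log n+2\gamma\log\log n+\beta&\text{otherwise.}
 \end{cases}
\]
Then $\PP[n\theta_df_0T^d\le a_n]=\exp(-\Psi_n)+O(1/\log n)$ as $n\to\infty$,
where
\[
 \Psi_n:=\begin{cases}
 e^{-\beta}+\frac12\sqrt\pi\,\sigma_Ae^{-\beta/2}(\log n)^{-1/2}
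   &\text{if }(d,k)=(2,1),\\[3pt]
 e^{-\beta}(1+\ell_n)+\frac14\sqrt\pi\,\sigma_Ae^{-\beta/2}(1+\ell_n/2)
   &\text{if }(d,k)=(2,2),\\[3pt]
 c_{d,k}\,\sigma_Ae^{-\beta/2}\big(1+\gamma^2\ell_n/(1-1/d)\big)
   &\text{otherwise.}
 \end{cases}
\]
Moreover
\begin{equation}\label{e:LM}
 \PP[L\ne M]=O\big((\log n)^{1-d}\log\log n\big).
\end{equation}
\end{theorem}

Let $\mu(T):=\inf\{t:\PP[T\le t]\ge1/2\}$ be the median of $T$, and let $\Gum$
have distribution function $\exp(-e^{-x})$.

\begin{theorem}[Non-uniform case]\label{t:nonunif}
For general $f$, the following hold as $n\to\infty$.
\begin{enumerate}[(i)]
\item If $f_1>(2-2/d)f_0$, then
$nT^d-n\mu(T)^d\tod(\theta_df_0)^{-1}(\Gum+\log\log2)$.
\item If $f_1<(2-2/d)f_0$, then
$nT^d-n\mu(T)^d\tod2(\theta_df_1)^{-1}(\Gum+\log\log2)$.
\item Whatever the values of $f_0$ and $f_1$, the family
$(nT^d-n\mu(T)^d)_{n\ge1}$ is tight and \eqref{e:LM} holds.
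\end{enumerate}
\end{theorem}

\begin{remark}
These are the two main theorems of \cite{PY}, with two small additions. There
the polygon is convex, the non-convex case being suggested as likely, and
\eqref{e:LM} is given for $\cX_n$ without a rate. Connectedness of $A$ is left
implicit in the arXiv version of \cite{PY}. It is necessary for the results on
$M$, as two disjoint balls show.
\end{remark}

Here is the idea of the proof. The relevant radii $r$ have $nr^d$ of order
$\log n$. Replacing $A$ by a half-space near a point changes volumes by
$O(r^{d+1})$, which is harmless because $nr^{d+1}\to0$. Now let $x,y$ realise the
diameter $D=O(r)$ of a separating set. The set lies in the lens formed by the
balls of radius $D$ about $x$ and $y$, so the part of the $r$-neighbourhood of
$\{x,y\}$ outside the lens is nearly empty. In a half-space, a translation and a
reflection show that this region beats the neighbourhood of one of $x,y$ by a
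volume of order $r^{d-1}D$. So such sets are rarer than $k$-isolated vertices.

It remains to see that a graph which is not $k$-connected has a separating set
of diameter $O(r)$. Take a point equidistant from the two sides of a cut. With
high probability one of the first few spheres around it, of radii
$r,2r,3r,\dots$, is well covered by the sample. That sphere is then covered by
one side of the cut, and it traps a component of the other side. Both arguments
apply to all radii $s\ge r$ at once, which gives \eqref{e:LM} directly.

Section \ref{s:geom} contains the geometry. Section \ref{s:poisson} treats $L$,
and Section \ref{s:LM} compares $L$ with $M$. Theorems \ref{t:nonunif} and
\ref{t:unif} are deduced, independently of each other, in Sections
\ref{s:nonunif} and \ref{s:unif}. Beyond calculus and elementary probability, we
use only the Mecke formula \eqref{e:mecke}.

\section{Geometrical preliminaries}\label{s:geom}

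For the rest of the paper $n$ is large, and $r=r_n$ satisfies
\begin{equation}\label{e:scale}
 nr^d=\Theta(\log n).
\end{equation}
The letters $c,C$ denote positive constants that may change at each appearance.
Like the constants in $O(\cdot)$, they may depend on $A,f,k$, on the constants in
\eqref{e:scale} and on fixed parameters such as $\rho$ below, but not on $n$ or
on points of $A$. Note that $nr^{d+1}=O(n^{-c})$.

Write $B_t(x)$ for the closed ball of radius $t$ about $x$. Each point of $A$ is
the apex of a cone of fixed size and shape contained in $A$, so
\begin{equation}\label{e:balls}
 ct^d\le\nu(B_t(x))\le Ct^d\qquad(x\in A,\ 0<t\le1).
\end{equation}
If $A$ is a polygon, let $A'$ be the set of its points at distance more than
$r\log n$ from every corner. Otherwise let $A':=A$. In both cases
$n\nu(A\setminus A')=O((\log n)^3)$.

\begin{lemma}\label{l:flat}
Fix $\rho\ge1$. For each $z\in A'$ there is a closed half-space $H$ such that,
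with $B:=B_{\rho r}(z)$,
\begin{enumerate}[(i)]
\item $A\cap B\subset H$ and $|(H\setminus A)\cap B|\le Cr^{d+1}$;
\item every point of $H\cap B$ is within $Cr^2$ of $A$;
\item $|\dist(z,\partial H)-\dist(z,\partial A)|\le Cr^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\dist(z,\partial A)>\rho r$, take any $H\ni z$ with
$\dist(z,\partial H)=\dist(z,\partial A)$. Otherwise let $b$ be a point of
$\partial A$ nearest to $z$ and $\bfe$ the inward unit normal at $b$, so that
$z=b+\dist(z,\partial A)\bfe$. With $\eta:=Cr^2$ for a suitable $C$, every
$w\in B_{3\rho r}(b)$ satisfies
\[
 \langle w-b,\bfe\rangle\ge\eta\ \Longrightarrow\ w\in A\ \Longrightarrow\
 \langle w-b,\bfe\rangle\ge-\eta .
\]
For a $C^2$ boundary this is Taylor's theorem, uniform in $b$ by compactness. For
a polygon, $B_{3\rho r}(b)$ meets only one side, since a ball of radius $O(r)$
meeting two sides is within $O(r)$ of a corner. Take
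$H:=\{w:\langle w-b,\bfe\rangle\ge-\eta\}$. Then $(H\setminus A)\cap B$ lies in a
slab of width $2\eta$, and $w+2\eta\bfe\in A$ for all $w\in H\cap B$. The three
claims follow.
\end{proof}

Put $h(x):=\dist(x,\partial A)/r$. For $h\ge0$, the fraction of the unit ball
lying in the half-space $\{w:w_d\ge-h\}$ is
\[
 \omega(h):=\frac12+\frac{\theta_{d-1}}{\theta_d}
 \int_0^{\min(h,1)}(1-t^2)^{(d-1)/2}\,dt .
\]

\begin{lemma}\label{l:layer}
Uniformly over $x\in A'$ and over measurable $F\ge0$,
\begin{align}
 |B_r(x)\cap A|&=\theta_dr^d\,\omega(h(x))+O(r^{d+1}),\label{e:vol}\\
 \int_{A'\cap\{h<1\}}F(h(x))\,dx
 &=(1+O(r\log n))\,|\partial A|\,r\int_0^1F(h)\,dh.\label{e:layer}
\end{align}
\end{lemma}

\begin{proof}
Since $\omega$ is Lipschitz, Lemma \ref{l:flat} gives \eqref{e:vol}. For
\eqref{e:layer} use the normal coordinates $x=b+t\bfe(b)$, with $b\in\partial A$
and $t=\dist(x,\partial A)<r$. For a $C^2$ boundary these parametrise
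$A\cap\{h<1\}$ bijectively, with Jacobian $1+O(r)$. For a polygon the Jacobian is
$1$, and for each $t$ the points of $A'$ correspond to all $b$ outside a set of
length $O(r\log n)$.
\end{proof}

The next lemma is the main estimate. For $x\ne y$ define
\[
 R(x,y):=\big(B_r(x)\cup B_r(y)\big)\setminus\big(B_D(x)\cap B_D(y)\big),
 \qquad D:=\|x-y\|.
\]

\begin{lemma}\label{l:lens}
Fix $\rho\ge1$. For all $x,y\in A'$ with $0<D=\|x-y\|\le\rho r$,
\[
 \nu(R(x,y))\ge\min\{\nu(B_r(x)),\nu(B_r(y))\}+cr^{d-1}D-Cr^{d+1}.
\]
\end{lemma}

\begin{proof}
Lemma \ref{l:flat}, with $\rho+1$ in place of $\rho$, gives a half-space $H$ that
contains $x$ and $y$ and agrees with $A$ on $B_r(x)\cup B_r(y)$ up to a set of
volume $O(r^{d+1})$. Interchanging $x$ and $y$ if necessary, assume that
$H+(y-x)\subset H$.

Write $R:=R(x,y)$, $B:=B_r(x)$ and $\bfe:=(y-x)/D$. Let $B^-$ and $B^+$ be the
halves of $B$ on which $\langle\,\cdot-x,\bfe\rangle$ is negative and positive,
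respectively. With $\eps:=1/(8\rho^2)$, define the tube
\[
 W:=\{x+t\bfe+v:\ 0<t<\eps D,\ v\perp\bfe,\ r/2\le\|v\|\le3r/4\}.
\]
Its volume is a positive constant times $r^{d-1}D$. It lies in $B$, and it misses
$B_D(y)$ because $(D-t)^2+\|v\|^2>D^2-2\eps D^2+r^2/4\ge D^2$. Hence the three
sets
\[
 B^-,\qquad W,\qquad B^++(y-x)
\]
are contained in $R$. They are disjoint, since on them
$\langle\,\cdot-x,\bfe\rangle$ takes values in $(-\infty,0)$, $(0,D)$ and
$(D,\infty)$ respectively.

Translation by $y-x$ maps $B^+\cap H$ into $H$. Also $W$ is centrally symmetric
about a point of the segment $[x,y]\subset H$, so at least half of $W$ lies in
$H$. Therefore
\[
 |R\cap H|\ge|B\cap H|+|W|/2 .
\]
Finally, $R\triangle B\subset(B_r(y)\setminus B)\cup B_D(x)$ has volume
$O(r^{d-1}D)=O(|W|)$, and $f=f(x)+o(1)$ on its intersection with $A$ by uniform
continuity. Thus, uniformly in $x$ and $y$,
\[
 \nu(R)-\nu(B)=f(x)\big(|R\cap A|-|B\cap A|\big)+o(|W|)
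 \ge f_0|W|/3-Cr^{d+1}.\qedhere
\]
\end{proof}

\section{Poisson approximation for the $k$-isolated vertices}\label{s:poisson}

Write $\cX(U)$ for the number of points of $\cX$ in $U$. The Mecke formula
\cite[Chapter 4]{LP} states that for $j\in\NN$ and measurable $F\ge0$,
\begin{equation}\label{e:mecke}
 \EE\sum F(x_1,\dots,x_j,\cP_n\setminus\{x_1,\dots,x_j\})
 =n^j\int\EE F(x_1,\dots,x_j,\cP_n)\,d\nu^j,
\end{equation}
where the sum is over ordered $j$-tuples of distinct points of $\cP_n$.

Let $Q(t):=e^{-t}\sum_{j<k}t^j/j!$ be the probability that a Poisson variable of
mean $t$ is less than $k$. It is decreasing, with
$-Q'(t)=e^{-t}t^{k-1}/(k-1)!$. Since
$Q(t)+Q'(t)=e^{-t}\sum_{j<k}(j/t)\,t^j/j!$ lies between $0$ and $(k/t)Q(t)$, we
have
\begin{equation}\label{e:Q}
 e^{-u}\le\frac{Q(t+u)}{Q(t)}\le e^{-(1-k/t)u}\qquad(t>0,\ u\ge0).
\end{equation}
Also $Q(t)\le Ce^{-t/2}$ for $t\ge0$. Define
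\[
 p(x):=Q\big(n\nu(B_r(x))\big),\qquad
 \lambda=\lambda_n(r):=n\int_Ap\,d\nu .
\]
By \eqref{e:mecke}, $\lambda$ is the mean number of $k$-isolated vertices of
$G(\cP_n,r)$. By \eqref{e:scale} and \eqref{e:balls} we have $p\le n^{-c}$ on
$A$, so corners are negligible:
\begin{equation}\label{e:corner}
 n\int_{A\setminus A'}p\,d\nu=O(n^{-c}).
\end{equation}
The function $\lambda_n(\cdot)$ is continuous, and
$nQ(Cnt^d)\le\lambda_n(t)\le nQ(cnt^d)$ for $t\le1$. We may therefore
\emph{choose $r$, subject to \eqref{e:scale}, so that $\lambda$ takes any
prescribed value in $[1/2,\log n]$.}

The following bound is used both here and in Section \ref{s:LM}. Put
\[
 q(x,y):=\min\Big\{p(x)\,Q\big(n\nu(B_r(y)\setminus B_r(x))\big),\
 p(y)\,Q\big(n\nu(B_r(x)\setminus B_r(y))\big)\Big\}.
\]

\begin{lemma}\label{l:pairs}
For fixed $\rho\ge1$,
\[
 n^2\int_{A'}\int_{A'\cap B_{\rho r}(x)}
 \Big(Q\big(n\nu(R(x,y))\big)+q(x,y)\Big)\,\nu(dy)\,\nu(dx)
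 =O\big(\lambda(\log n)^{1-d}\big).
\]
\end{lemma}

\begin{proof}
Let $u:=cnr^{d-1}\|x-y\|$, with $c$ from Lemma \ref{l:lens}, and suppose that
$\nu(B_r(x))\le\nu(B_r(y))$. As $nr^{d+1}\to0$, that lemma gives
\[
 n\nu(R(x,y))+1\ge n\nu(B_r(x))+u .
\]
Since $R(x,y)\subset B_r(x)\cup B_r(y)$, also
$n\nu(B_r(y)\setminus B_r(x))+1\ge u$. Using \eqref{e:Q} with
$n\nu(B_r(x))\ge2k$ for the first term, and $Q(t)\le Ce^{-t/2}$ for the second,
we see that the integrand is at most $Cp(x)e^{-u/2}$. By symmetry, the whole
expression is at most
\[
 C\lambda n\int_{\R^d}\exp(-cnr^{d-1}\|w\|)\,dw
 =O\big(\lambda(nr^d)^{1-d}\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:L}
We have $\PP[L\le r]=e^{-\lambda}+O((\log n)^{1-d})$.
\end{proposition}

\begin{proof}
Outside the event $\{|\cX|\le k\}$, whose probability is $O(e^{-n/2})$, we have
$L\le r$ exactly when $G(\cX,r)$ has no $k$-isolated vertex.

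\emph{Poisson input.} Let $\xi$ count the $k$-isolated vertices of $G(\cP_n,r)$,
and let $\xi_x$ count those outside $B_{2r}(x)$. Let $\xi'_x$ count the points of
$\cP_n$ that are $k$-isolated in $G(\cP_n\cup\{x\},r)$, so that
$\xi_x\le\xi'_x\le\xi$. Let $I_x$ be the indicator of $\{\cP_n(B_r(x))<k\}$. It
has mean $p(x)$, and it is independent of $\xi_x$, which depends only on the
points outside $B_r(x)$.

Set $\varphi(t):=\EE t^\xi$ for $0\le t\le1$. By \eqref{e:mecke},
$\varphi'(t)=n\int\EE[I_xt^{\xi'_x}]\,\nu(dx)$. Comparing both terms below with
$\EE[I_xt^{\xi_x}]=p(x)\EE t^{\xi_x}$, we get
\begin{align*}
 \big|\EE[I_xt^{\xi'_x}]-p(x)\varphi(t)\big|
 &\le\EE\big[(I_x+p(x))(\xi-\xi_x)\big]\\
 &\le n\int_{B_{2r}(x)}\big(\EE[I_xI_y]+p(x)p(y)\big)\,\nu(dy).
\end{align*}
The second step uses \eqref{e:mecke} and the fact that adding a point cannot
increase $I_x$. Now $\EE[I_xI_y]\le q(x,y)$ by independence on disjoint sets, and
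$p(x)p(y)\le q(x,y)$ since $Q$ decreases. Integrate against $n\nu(dx)$. Pairs in
$A'$ are covered by Lemma \ref{l:pairs}. The other pairs contribute
$O(nr^dn^{-c})$, by \eqref{e:corner} and $q(x,y)\le\min\{p(x),p(y)\}$. Hence
\[
 |\varphi'(t)-\lambda\varphi(t)|\le C\lambda(\log n)^{1-d}+Cn^{-c}.
\]
Since $\varphi(1)=1$ and $\int_0^1\lambda e^{-\lambda t}\,dt\le1$, it follows that
\[
 e^{-\lambda}-\PP[\xi=0]
 =\int_0^1e^{-\lambda t}\big(\varphi'(t)-\lambda\varphi(t)\big)\,dt
 =O\big((\log n)^{1-d}\big).
\]

\emph{Binomial input.} Let $\phi_j$ be the probability that $G(\cX_j,r)$ has a
$k$-isolated vertex, and let $i<j$. A given $k$-isolated vertex of $\cX_i$ stays
$k$-isolated in $\cX_j$ unless a new point lands within $r$ of it. Thus
$\phi_j\ge\phi_i-C(j-i)r^d$. If instead we delete $j-i$ points of $\cX_j$ at
random, a given $k$-isolated vertex stays so unless it is deleted. Thus
$\phi_i\ge\phi_j-(j-i)/j$. As $1/n=O(r^d)$, these bounds give
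$|\phi_j-\phi_n|\le C|j-n|r^d$ for all $j\ge0$. Averaging over a Poisson $j$ with
mean $n$ yields $|\PP[\xi>0]-\phi_n|\le C\sqrt n\,r^d=O(n^{-c})$.
\end{proof}

\section{Relating $L$ to $M$}\label{s:LM}

In this section $A$ is connected. By a \emph{separating set} of $G(\cX,s)$ we
mean the vertex set of a component of $G(\cX\setminus Z,s)$, where
$Z\subset\cX$, $|Z|<k$ and $G(\cX\setminus Z,s)$ is disconnected.

The two kinds of input can be treated together. Indeed, for $j\in\{n-2,n\}$ and
$\nu(U)=O(r^d)$, a term-by-term comparison gives
\begin{equation}\label{e:bin}
 \PP[\cX_j(U)<k]\le(1-\nu(U))^{-k-1}Q(n\nu(U))\le2Q(n\nu(U)),
\end{equation}
while $\PP[\cP_n(U)<k]=Q(n\nu(U))$.

\subsection{Small separating sets}

\begin{lemma}\label{l:small}
Fix $\rho\ge1$. The probability that, for some $s\ge r$, the graph $G(\cX,s)$ has
a separating set $\cY\subset A'$ with $0<\diam\cY\le\rho r$ is
$O(\lambda(\log n)^{1-d})$.
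\end{lemma}

\begin{proof}
Given such a set, choose $x,y\in\cY$ at distance $D=\diam\cY$. Then
$\cY\subset B_D(x)\cap B_D(y)$. A point of $\cX$ in $R(x,y)$ is therefore outside
$\cY$ but adjacent to $x$ or $y$, so it belongs to the deleted set $Z$. Hence
$\cX(R(x,y))<k$, a condition that does not involve $s$. By \eqref{e:mecke} or
\eqref{e:bin}, the mean number of pairs $x,y\in\cX\cap A'$ with
$0<\|x-y\|\le\rho r$ that satisfy this condition is at most twice the expression
in Lemma \ref{l:pairs}.
\end{proof}

\subsection{Reduction to small separating sets}

\begin{lemma}\label{l:trap}
There is a constant $m\in\NN$ such that the following holds with probability
$1-O(n^{-c})$. For every $s\ge r$ such that $G(\cX,s)$ is not $k$-connected, this
graph has a separating set $\cY\subset A'$ with $\diam\cY\le2mr$.
\end{lemma}

\begin{proof}
\emph{Step 1: a good event.} Fix a maximal subset of $A$ whose points are more
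than $r/8$ apart, and call its elements \emph{sites}. There are $O(n)$ sites, and
a ball of radius $Kr$, $K\ge1$, contains $O(K^d)$ of them. The \emph{cell} of a
site $v$ is the ball $B_{r/4}(v)$. By \eqref{e:balls} there is $c_0>0$ such that
every cell has $n\nu$-measure at least $c_0\log n$. Fix an integer $m\ge4/c_0$,
and consider two properties.
\begin{enumerate}[(a)]
\item The cell of any site within $2r\log n$ of a corner contains at least $k$
points of $\cX$.
\item For any $m$ sites with mutual distances in $[r/2,3mr]$, the union of their
cells contains at least $k$ points of $\cX$.
\end{enumerate}
Property (a) concerns $O((\log n)^2)$ sites. Property (b) concerns $O(n)$ families
of sites, and the cells in each family have disjoint interiors. By \eqref{e:bin}
and $Q(t)\le Ce^{-t/2}$, the probability that (a) or (b) fails is
$O((\log n)^2n^{-c_0/2}+n^{1-c_0m/2})=O(n^{-c})$. Assume from now on that both
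hold. The rest of the proof is deterministic.

\emph{Step 2: a well-covered sphere.} Suppose that $s\ge r$ and that $G(\cX,s)$
is not $k$-connected. Then $\cX$ has a partition into sets $\cS,\cS',Z$ with
$\cS,\cS'$ non-empty, $|Z|<k$ and $\dist(\cS,\cS')>s$. Call $w\in\R^d$
\emph{vacant} if $\dist(w,\cS\cup\cS')>r/2$. Every zero of the continuous function
\[
 \psi(w):=\dist(w,\cS)-\dist(w,\cS')
\]
is vacant. If a vacant point is within $r/8$ of $A$, then some site is within
$r/4$ of it, and all points of $\cX$ in the cell of that site belong to $Z$.

Since $A$ is connected and $\psi$ takes both signs on $A$, it has a zero $z\in A$.
By (a), $z$ is at distance at least $2r\log n-r/4$ from every corner, so
$A\cap B_{mr}(z)\subset A'$. Let $H$ be the half-space of Lemma \ref{l:flat} for
$z$ and $\rho=4m$, and put
\[
 \Gamma_j:=H\cap\partial B_{jr}(z),\qquad j=1,\dots,m .
\]
Each $\Gamma_j$ is a sphere or a non-empty spherical cap, so it is connected
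because $d\ge2$. Its points are within $Cr^2\le r/8$ of $A$. If every $\Gamma_j$
contained a vacant point, the $m$ corresponding sites would have mutual distances
in $[r/2,3mr]$ and would violate (b).

So some $\Gamma=\Gamma_j$, of radius $t=jr$, has no vacant point. Then $\psi$ has
constant sign on $\Gamma$, and by symmetry we may take it to be positive. Every
point of $\Gamma$ is then within $r/2$ of $\cS'$, whence
\begin{equation}\label{e:barrier}
 \dist(\Gamma,\cS)>s-r/2\ge s/2 .
\end{equation}
It also follows that $\dist(z,\cS)=\dist(z,\cS')\le t+r/2$, and therefore
$s<2t+r$.

\emph{Step 3: the sphere traps a component.} Let $x$ be a point of $\cS$ nearest
to $z$. If $\|x-z\|\ge t$, the segment $[z,x]\subset H$ meets $\Gamma$ within
$r/2$ of $x$, contrary to \eqref{e:barrier}. So $\|x-z\|<t$.

Suppose that an edge $\{y,y'\}$ of $G(\cS,s)$ had $\|y-z\|<t\le\|y'-z\|$. Since
$t+s<4mr$, both its ends would lie in $A\cap B_{4mr}(z)\subset H$. The segment
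$[y,y']$ would then meet $\Gamma$, at a point within $s/2$ of one of its ends.
This again contradicts \eqref{e:barrier}. Hence the component of $x$ in
$G(\cX\setminus Z,s)$ lies in $A\cap B_t(z)$, and we take it for $\cY$.
\end{proof}

\begin{proposition}\label{p:M}
We have $\PP[M>\max(L,r)]=O(\lambda(\log n)^{1-d}+n^{-c})$.
\end{proposition}

\begin{proof}
Suppose that $|\cX|>k$ and $M>s:=\max(L,r)$. Then $G(\cX,s)$ is not
$k$-connected. All its degrees are at least $k$, so none of its separating sets
is a singleton. Apply Lemma \ref{l:trap}, and then Lemma \ref{l:small} with
$\rho=2m$.
\end{proof}

\begin{corollary}\label{c:main}
The estimate \eqref{e:LM} holds. Also, whenever $r$ satisfies \eqref{e:scale} and
$\lambda_n(r)=O(1)$,
\begin{equation}\label{e:main}
 \PP[T\le r]=\exp(-\lambda_n(r))+O\big((\log n)^{1-d}\big).
\end{equation}
For $T=L$, \eqref{e:main} does not require $A$ to be connected.
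\end{corollary}

\begin{proof}
Since $L\le M$ when $|\cX|>k$, Propositions \ref{p:L} and \ref{p:M} give
\eqref{e:main}. They also give
\[
 \PP[L\ne M]\le\PP[L\le r]+\PP[M>\max(L,r)]
 \le e^{-\lambda}+C(1+\lambda)(\log n)^{1-d}.
\]
Choosing $r$ so that $\lambda=(d-1)\log\log n$ proves \eqref{e:LM}.
\end{proof}

What remains is to evaluate the integral $\lambda_n(r)$.

\section{Proof of Theorem \ref{t:nonunif}}\label{s:nonunif}

Choose $r$ with $\lambda_n(r)=\log2$, and put $Y_n:=n\theta_d(T^d-r^d)$. Then
\[
 nT^d-n\mu(T)^d=(Y_n-\mu(Y_n))/\theta_d .
\]
Let $\Lambda_n$ be the measure $np(x)\nu(dx)$ on $A'$. By \eqref{e:corner}, its
total mass tends to $\log2$.

Fix $u\in\R$ and define $s$ by $n\theta_d(s^d-r^d)=u$, so that $s/r\to1$. The
function $\Delta(x):=n\nu(B_s(x))-n\nu(B_r(x))$ is bounded on $A$, uniformly in
$n$. Hence \eqref{e:Q} gives $Q(n\nu(B_s(x)))=(1+o(1))e^{-\Delta(x)}p(x)$,
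uniformly on $A$.

Let $\omega^*(h)$ be the fraction of the unit \emph{sphere} lying in
$\{w:w_d\ge-h\}$. This function is continuous and nondecreasing, with
$\omega^*(0)=1/2$ and $\omega^*(h)=1$ for $h\ge1$. By Lemma \ref{l:flat}, polar
coordinates and the uniform continuity of $f$, we have
$\Delta(x)=uf(x)\omega^*(h(x))+o(1)$, uniformly on $A'$. Applying \eqref{e:main}
at radius $s$, we obtain
\begin{equation}\label{e:Y}
 \PP[Y_n\le u]
 =\exp\Big(-\int e^{-uf(x)\omega^*(h(x))}\,\Lambda_n(dx)\Big)+o(1).
\end{equation}

\begin{proof}[Proof of part (iii)]
We have already proved \eqref{e:LM}. Since $f\omega^*\ge f_0/2$, \eqref{e:Y}
shows that $\limsup_n\PP[|Y_n|>u]\to0$ as $u\to\infty$. In particular $\mu(Y_n)$
is bounded for large $n$, so $Y_n-\mu(Y_n)$ has the same property. For $n$ in a
bounded range, use $0\le T\le\diam A$. This proves tightness.
\end{proof}

\begin{proof}[Proof of parts (i) and (ii)]
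Let $\kappa:=f_0$ in case (i) and $\kappa:=f_1/2$ in case (ii). It suffices to
show that $f\omega^*(h)\to\kappa$ in $\Lambda_n$-measure. For then \eqref{e:Y}
tends to $\exp(-e^{-\kappa u}\log2)$, which is the distribution function of
$\kappa^{-1}(\Gum+\log\log2)$. This function is strictly increasing and equals
$1/2$ at $0$, so also $\mu(Y_n)\to0$.

Put $\tau:=n\theta_dr^d/\log n=\Theta(1)$. By \eqref{e:vol}, uniformly on $A'$,
\begin{equation}\label{e:exp}
 p(x)=n^{-\tau f(x)\omega(h(x))+o(1)} .
\end{equation}
On $\{h\ge1\}$ we have $f\omega(h)\ge f_0$. On $\{h<1\}$, a set of measure
$O(r)$, we have $f\omega(h)\ge f_1/2-o(1)$. For fixed $\eps>0$, these bounds are
attained to within $\eps$ on subsets of measure $\Theta(1)$ and $\Theta(r)$
respectively. To see this, take the points near a minimiser of $f$ on $A$ in the
first case, and the points with small $h$ near a minimiser of $f$ on $\partial A$
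in the second. Since $r=n^{-1/d+o(1)}$, it follows that
\[
 \Lambda_n\{h\ge1\}=n^{1-\tau f_0+o(1)},\qquad
 \Lambda_n\{h<1\}=n^{1-1/d-\tau f_1/2+o(1)} .
\]
The sum tends to $\log2$, so the larger exponent tends to $0$. That is,
\[
 \tau\to\max\{1/f_0,\ (2-2/d)/f_1\}.
\]

In case (i), $\tau\to1/f_0$ and $\Lambda_n\{h<1\}\to0$. By \eqref{e:exp}, the set
$\{h\ge1,\ f>f_0+\eps\}$ has mass at most $n^{-\eps/f_0+o(1)}$. So $\Lambda_n$
concentrates on $\{h\ge1,\ f\le f_0+\eps\}$ for every $\eps>0$, as required.

In case (ii), $\tau\to(2-2/d)/f_1$ and $\Lambda_n\{h\ge1\}\to0$. On the part of
$\{h<1\}$ where $h>\eps$ or $f>f_1+\eps$, the product $f\omega(h)$ exceeds
$f_1/2$ by at least a positive constant. By \eqref{e:exp}, the mass of this part
tends to $0$. So $\Lambda_n$ concentrates on $\{h\le\eps,\ |f-f_1|\le\eps\}$ for
every $\eps>0$, as required.
\end{proof}

\section{Proof of Theorem \ref{t:unif}}\label{s:unif}

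Now let $f=f_0=1/|A|$ on $A$. Write $a:=a_n$ and define $r$ by
$n\theta_df_0r^d=a$, so that \eqref{e:scale} holds.

\begin{proposition}\label{p:mean}
We have $\lambda=(1+O(1/\log n))(\lambda^o+\lambda^\partial)+O(n^{-c})$, where
\[
 \lambda^o:=\frac{na^{k-1}e^{-a}}{(k-1)!},\qquad
 \lambda^\partial:=c_{d,k}\,\sigma_A\,n^{1-1/d}
 \Big(\frac a{2-2/d}\Big)^{\gamma}e^{-a/2}.
\]
\end{proposition}

\begin{proof}
By \eqref{e:vol} and \eqref{e:Q}, $p(x)=(1+O(nr^{d+1}))Q(a\omega(h(x)))$ on $A'$.
The set $A'\cap\{h\ge1\}$ has $\nu$-measure $1-O(r)$. So \eqref{e:layer} and
\eqref{e:corner} give
\begin{equation}\label{e:split}
 \lambda=(1+O(n^{-c}))\Big(nQ(a)+nf_0|\partial A|\,r
 \int_0^1Q(a\omega(h))\,dh\Big)+O(n^{-c}).
\end{equation}
Let $g:=\omega-1/2$ and $\alpha:=g'(0)=\theta_{d-1}/\theta_d$. By \eqref{e:Q},
\[
 e^{-ag(h)}\le\frac{Q(a\omega(h))}{Q(a/2)}\le e^{-(a-2k)g(h)} .
\]
On $[0,1]$ the function $g$ is concave, so $h/2\le g(h)\le\alpha h$. Also
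$\alpha h-g(h)=O(h^2)$. Hence $0\le e^{-bg(h)}-e^{-b\alpha h}\le Cbh^2e^{-bh/2}$
for $b>0$, and
\[
 \int_0^1e^{-bg(h)}\,dh=\frac1{\alpha b}+O(b^{-2})\qquad\text{as }b\to\infty .
\]
Taking $b=a$ and $b=a-2k$ shows that the integral in \eqref{e:split} equals
$(1+O(1/a))Q(a/2)/(\alpha a)$. To finish, substitute
\[
 Q(t)=\big(1+O(1/t)\big)\frac{t^{k-1}e^{-t}}{(k-1)!},\qquad
 nf_0|\partial A|\,r=\sigma_An^{1-1/d}(a/\theta_d)^{1/d}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unif}]
Since $\Psi_n$ is bounded, Corollary \ref{c:main} and Proposition \ref{p:mean}
reduce the theorem to the identity
$\lambda^o+\lambda^\partial=\Psi_n+O(1/\log n)$.

If $(d,k)=(2,1)$, then $c_{2,1}=\sqrt\pi/2$, so $\lambda^o=e^{-\beta}$ and
$\lambda^\partial=\frac12\sqrt\pi\,\sigma_Ae^{-\beta/2}(\log n+\beta)^{-1/2}$.
The identity follows.

In all other cases $n^{1-1/d}e^{-a/2}=e^{-\beta/2}(\log n)^{-\gamma}$, and so
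\begin{align*}
 \lambda^\partial
 &=c_{d,k}\,\sigma_Ae^{-\beta/2}
 \Big(1+\frac{2\gamma\log\log n+\beta}{(2-2/d)\log n}\Big)^\gamma\\
 &=c_{d,k}\,\sigma_Ae^{-\beta/2}\Big(1+\frac{\gamma^2\ell_n}{1-1/d}\Big)
 +O\Big(\frac1{\log n}\Big).
\end{align*}
If $d\ge3$, then $\lambda^o=n^{-1+2/d+o(1)}$ is negligible. If $d=2$ and $k\ge2$,
then
\[
 \lambda^o=\frac{e^{-\beta}(\log n)^{2-k}}{(k-1)!}
 \Big(1+(2k-3)\ell_n+\frac\beta{\log n}\Big)^{k-1}.
\]
This is $O(1/\log n)$ for $k\ge3$, and $e^{-\beta}(1+\ell_n)+O(1/\log n)$ for
$k=2$. Finally, for $d=k=2$ we have $c_{2,2}=\sqrt\pi/4$ and
$\gamma^2/(1-1/d)=1/2$. This gives the identity in every case.
\end{proof}

\end{document}
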